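\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Which $\Sigma^0_2$ degrees are not degrees of categoricity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\es}{\emptyset}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CatSpec}{CatSpec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}
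\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Next}{Next}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Csima constructed a $\Sigma^0_2$ set whose degree $\dg{d}$ is not a degree of categoricity. Their degree is \emph{replaceable}: some $\dg{h}\not\geq\dg{d}$ computes an isomorphism between two computable structures whenever $\dg{d}$ does.

We prove that if $\dg{d}''\leq\dg{0}'''$, then $\dg{d}$ is a degree of categoricity exactly when it is not replaceable. We show that the set of indices of $\Sigma^0_2$ sets whose degrees are degrees of categoricity is $\Pi^1_1$-complete. Finally, we construct a $\Sigma^0_2$ degree which is not a degree of categoricity, although it is not replaceable and is a degree of bi-embeddable categoricity. In particular, the bound $\dg{0}'''$ cannot be raised to $\dg{0}^{(4)}$.
\end{abstract}

\section{Introduction}

Two computable presentations of one structure need not be computably isomorphic. Fokina, Kalimullin and Miller \cite{FKM} proposed measuring this failure by a Turing degree.

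\begin{definition}
A computable structure $\A$ is \emph{$\dg{d}$-computably categorical} if $\dg{d}$ computes an isomorphism from $\A$ to each of its computable copies. The set of such $\dg{d}$ is written $\CatSpec(\A)$. Its least element, if there is one, is the \emph{degree of categoricity} of $\A$. This degree is \emph{strong} if there are two computable copies of $\A$ such that every isomorphism between them computes it.
\end{definition}

Degrees of categoricity are hyperarithmetical, by Csima, Franklin and Shore \cite{CFS}. Csima and Ng \cite{CN} proved that all $\Delta^0_2$ degrees are strong degrees of categoricity. Csima and Rossegger \cite{CR} did the same for the degrees between $\dg{0}'$ and $\dg{0}''$. Building on work of Turetsky \cite{Tur}, they also showed that the strong degrees of categoricity above $\dg{0}''$ are the least degrees of paths through computable trees.

In the other direction, Anderson and Csima \cite{AC} built a $\Sigma^0_2$ degree that is not a degree of categoricity. They also ruled out the noncomputable hyperimmune-free degrees and the degrees of sets that are 2-generic relative to a perfect tree. All three proofs exhibit the following obstruction.

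\begin{definition}
A degree $\dg{h}$ \emph{replaces} $\dg{d}$ if any two computable structures that are $\dg{d}$-computably isomorphic are $\dg{h}$-computably isomorphic. We call $\dg{d}$ \emph{replaceable} if some $\dg{h}\not\geq\dg{d}$ replaces it.
\end{definition}

A replaceable degree is not a degree of categoricity, since every categoricity spectrum containing $\dg{d}$ contains $\dg{h}$. The degrees replaced by $\dg{0}$ are those that Franklin and Solomon \cite{FS} call low for isomorphism.

A second necessary condition comes from a notion of Bazhenov, Fokina, Rossegger and San Mauro \cite{BFRS}.

\begin{definition}
The \emph{bi-embeddable categoricity spectrum} of a computable structure $\A$ consists of the degrees that compute embeddings in both directions between $\A$ and each computable structure bi-embeddable with $\A$. Its least element, if there is one, is a \emph{degree of bi-embeddable categoricity}.
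\end{definition}

The recent preprint \cite{Pre} shows that every degree of categoricity is a degree of bi-embeddable categoricity, and that the converse holds above $\dg{0}''$. These characterizations above $\dg{0}''$ do not reach the $\Sigma^0_2$ degrees that fail to compute $\dg{0}'$, which is where Anderson and Csima's example lies.

We strengthen their theorem in three ways. In section 3 we show that for $\dg{d}''\leq\dg{0}'''$, replaceability is the only obstruction to being a degree of categoricity (Theorem \ref{char}). Section 4 sets up a method for building $\Sigma^0_2$ degrees. In section 5 we use it to show that being a degree of categoricity is a $\Pi^1_1$-complete property of $\Sigma^0_2$ sets, even of low$_2$ ones (Theorem \ref{complete}). In section 6 we build a $\Sigma^0_2$ degree that meets both necessary conditions above and still is not a degree of categoricity (Theorem \ref{main}). So neither condition characterizes the degrees of categoricity. By the theorem of Csima and Ng, $\Sigma^0_2$ cannot be lowered to $\Delta^0_2$ in the last two results.

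\section{Notation}

We follow Soare \cite{Soare} for computability theory. Trees are nonempty subsets of $\omega^{<\omega}$ closed under initial segments, and $[T]$ is the set of paths through $T$. A string is \emph{left of} another if they differ somewhere and it is smaller at the first difference. For $Q\subseteq\omega^\omega$, let $\Spec(Q)$ be the set of degrees computing a member of $Q$, and let $\Spec(T)=\Spec([T])$.

We list the $\Pi^0_2$ classes as
\[Q_e=\{X\in\omega^\omega : \forall n\,\exists\sigma\subset X\ (\sigma\in U_{e,n})\},\]
where $(U_{e,n})_{n\in\omega}$ is the $e$-th uniformly c.e.\ sequence of sets of strings closed under extension. From $e$ we can find a computable tree $T$ with $\Spec(T)=\Spec(Q_e)$: a path consists of $X$ together with a witness for each $n$. For computable $\A,\B$ and a functional $\Phi$, the class of $X$ with $\Phi^X:\A\cong\B$ is $\Pi^0_2$. So is the class of paths through a $\es'$-computable tree.

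A \emph{c.e.\ structure} has an infinite computable domain and uniformly c.e.\ relations $R_i$. From it we obtain a computable structure $\M^*$ in a finite language, as follows. For each tuple $(x_0,\dots,x_{k-1})\in R_i^\M$, add a cycle $y_0,\dots,y_{\la i,k\ra+1}$ of a unary function, mark $y_0$, and let a second unary function send $y_j$ to $x_j$ for $j<k$. Both functions are the identity elsewhere. Every computable copy of $\M^*$ is computably isomorphic to $\N^*$ for a c.e.\ copy $\N$ of $\M$. Isomorphisms $\M^*\to\N^*$ restrict to isomorphisms $\M\to\N$, and the latter extend effectively by searching for the matching cycles.

So when building a categoricity spectrum we may work with c.e.\ structures and their c.e.\ copies. When ruling one out, we need only consider finite relational languages. Let $\A_0,\A_1,\dots$ list the partial computable structures with domain $\omega$ in such languages.

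\section{Degrees with double jump below $\dg{0}'''$}

We first need a way to turn trees into structures without the help of $\dg{0}''$. The coding of a tree by groups of finite sets is adapted from Turetsky \cite{Tur}, as is the use of labels to make a copy reveal its zero elements (see also \cite{CR}). To avoid $\dg{0}''$, we use many separate codings, each of which watches only finitely many copies. An extra sort lets an isomorphism cancel whatever a copy does in the codings that do not watch it. The price of this cancellation is a path in a later coding.

\begin{prop}\label{realize}
Let $(T_n)_{n\in\omega}$ be uniformly computable trees, each with a path. There is a computable structure $\A$ with $\CatSpec(\A)=\bigcap_n\Spec(T_n)$. For each $n$, it has a computable copy $\B$ such that every isomorphism $\B\to\A$ computes a path through $T_n$.
\end{prop}

\begin{proof}
By taking products, we may assume that each path through $T_{n+1}$ computes a path through $T_n$. We work with c.e.\ structures.

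A \emph{component} is a triple $b=(n,F,t)$ with $F\subseteq\{0,\dots,n\}$ and $t\in\omega$. We write $\rk b=n$ and $F_b=F$. Each component has a counter, which starts at $0$ and may increase during the construction. Its final value is $\kappa_b\leq\infty$.

Let $H_{b,k}$ be the group, under symmetric difference, of finite sets of nodes of length $k$ in $T_{\rk b}$. Let $\pr:H_{b,k+1}\to H_{b,k}$ be the homomorphism with $\pr\{\sigma\}=\{\sigma\res k\}$. An \emph{assignment} is a function $y$ with $y(b,k)\in H_{b,k}$ for all $b,k$. We put
\[\partial y(b,k)=y(b,k)+\pr y(b,k+1).\]
Let $\varepsilon_a$ be the assignment with value $\{\la\ra\}$ at $(a,0)$ and $0$ elsewhere.

Suppose $y(a,0)=0$ and $\partial y$ agrees with $\varepsilon_a$ on the component $a$. Then $y(a,1)$ is nonempty, and every node in $y(a,k)$ has a child in $y(a,k+1)$. So $y$ computes a path through $T_{\rk a}$. Conversely, given such a path $p$, let $y_p(a,k)=\{p\res k\}$ for $k\geq1$, and let $y_p$ be $0$ elsewhere. Then $\partial y_p=\varepsilon_a$.

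Let $\Omega$ be the group of finite sets of components of even rank. For $a$ of rank $2i$, define
\[\theta_a(b,k)=\begin{cases}\varphi_i(b,k)&\text{if }\rk b<2i,\\ \varepsilon_a(b,k)&\text{otherwise,}\end{cases}\]
where a value outside $H_{b,k}$ counts as divergence. For $z\in\Omega$, let $\theta_z=\sum_{a\in z}\theta_a$, defined where all the summands are.

For each computable assignment $c$ we define a c.e.\ structure $\C_c$. Its domain is the disjoint union of the \emph{sorts} $\Omega$ and $H_{b,k}$. It has the following relations.
\begin{itemize}
\item Each sort is a relation, as is the graph of each translation $x\mapsto x+u$ of a sort.
\item The label $L_j$ holds of $x\in H_{b,k}$ if $x=0$, or if $k>0$ and $j<\kappa_b$.
\item $E(z,x,x')$ holds of $z\in\Omega$, $x\in H_{b,k}$ and $x'\in H_{b,k+1}$ if $\theta_z(b,k)$ is defined and $x+\pr x'=\theta_z(b,k)+c(b,k)$.
\end{itemize}
Our structure will be $\C_0^*$.

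It remains to run the counters. Let $(\M_e,z_e)$ list the c.e.\ structures in this language with a distinguished element. Let $m_e(b,k)$ be the first element of $\M_e$ found to have sort $H_{b,k}$ and label $L_k$. The \emph{test} $(e,b,j)$ is \emph{passed} when we see that, for all $k\leq j$,
\[\M_e\models L_{j+1}(m_e(b,k))\wedge E(z_e,m_e(b,k),m_e(b,k+1)).\]

\emph{Stage $s$}: Consider each uncancelled component $b=(n,F,t)$ with code below $s$. Cancel it if $t<s$ and $t$ is not the last stage before $s$ at which some $e\leq n$ outside $F$ recovered. (If there is no such stage, we take it to be $0$.) Otherwise, let $j$ be its counter and \emph{set} the tests $(e,b,j)$ for $e\in F$. If all of them have been passed, increase the counter by one. Finally, each $e\leq s$ \emph{recovers} if it has passed all tests set for it up to its previous recovery.

Thus $e$ recovers infinitely often exactly when it passes every test set for it. For each $n$ and $F$, at most one $(n,F,t)$ escapes cancellation. Also, every rank $n$ has a component $b$ with $\kappa_b=\infty$. To see this, let $F$ consist of the $e\leq n$ that recover infinitely often, and let $t$ be the last recovery of any other $e\leq n$.

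Call $y$ \emph{admissible} if $y(b,k)=0$ whenever $k=0$ or $\kappa_b<\infty$.

\begin{lemma}\label{isos}
The isomorphisms $\C_c\to\C_0$ are the maps that translate $\Omega$ by some $w$ and each $H_{b,k}$ by $y(b,k)$, where $y$ is admissible, $\theta_w$ is total, and $\partial y=\theta_w+c$.
\end{lemma}
\begin{proof}
An isomorphism commutes with translations, so it is a translation on each sort. Such a map preserves the labels exactly when $y$ is admissible. Applying it to the instances $E(0,c(b,k),0)$ shows that $\theta_w$ is total and $\partial y=\theta_w+c$. Conversely, if $\theta_w$ is total then $\theta_{z+w}=\theta_z+\theta_w$ as partial functions. The equation then implies that $E$ and its complement are preserved.
\end{proof}

\begin{lemma}\label{copies}
Every c.e.\ copy of $\C_0$ is computably isomorphic to some $\C_c$, where $c$ is computable and vanishes on all components of sufficiently large rank.
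\end{lemma}
\begin{proof}
Let $h:\C_0\cong\M_e$, where $e$ is chosen so that $h(0)=z_e$. Suppose $e\in F_b$. If $\kappa_b=\infty$, then all tests $(e,b,j)$ are passed. If $\kappa_b=j<\infty$, then each $m_e(b,k)$ has a label $L_i$ with $i\geq j$. This holds by definition for $k\geq j$, and by the test $(e,b,j-1)$ for $k<j$. So each $m_e(b,k)$ is the image of a zero, and again all tests for $e$ and $b$ are passed. Hence $e$ recovers infinitely often. It follows that the components $b$ with $e\notin F_b$ are all cancelled, apart from finitely many of rank below $e$.

If $e\notin F_b$ and $\kappa_b<\infty$, let $m(b,k)$ be the unique element of $\M_e$ of sort $H_{b,k}$ with label $L_{\kappa_b}$. Otherwise let $m(b,k)=m_e(b,k)$. The function $m$ is computable, because cancellation reveals $\kappa_b$. The assignment $y=h^{-1}\circ m$ is admissible. Let $c=\partial y$. Then $c$ is computable, since $c(b,k)$ is the unique $u$ such that
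\[\M_e\models E(z_e,m(b,k)+u,m(b,k+1)).\]
If $\rk b\geq e$, then $e\in F_b$ or $b$ is cancelled, and in either case $c$ vanishes on $b$.

By Lemma \ref{isos}, $(0,y)$ gives an isomorphism $\C_c\to\C_0$. Its composite with $h$ sends $z\in\Omega$ to $z_e+z$ and $x\in H_{b,k}$ to $m(b,k)+x$, so the composite is computable.
\end{proof}

Let $c$ be as in Lemma \ref{copies}. By padding, choose $i$ with $\varphi_i=c$ such that $c$ vanishes from rank $2i$ on. Choose $a$ of rank $2i$ with $\kappa_a=\infty$. Then $\theta_a=c+\varepsilon_a$. For any $p\in[T_{2i}]$, the pair $(\{a\},y_p)$ therefore gives a $p$-computable isomorphism $\C_c\to\C_0$. So $\bigcap_n\Spec(T_n)$ is contained in the categoricity spectrum.

For the rest, it is enough to treat odd $n$. Choose $b$ of rank $n$ with $\kappa_b=\infty$, and let $c=\varepsilon_b$. Then $\C_c\cong\C_0$ by way of $(0,y_p)$ for $p\in[T_n]$. Let $(w,y)$ give any isomorphism $\C_c\to\C_0$. If all members of $w$ have rank below $n$, then $\partial y$ agrees with $\varepsilon_b$ on $b$. Otherwise take $a\in w$ of greatest rank. Then $\rk a>n$, and $\partial y$ agrees with $\varepsilon_a$ on $a$. In both cases $y$ computes a path through $T_n$.
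\end{proof}

For $\dg{h}=\dg{0}$, the next corollary is due to Franklin and Turetsky \cite{FT}.

\begin{cor}\label{replace}
Let $D$ have degree $\dg{d}$. Then $\dg{h}$ replaces $\dg{d}$ if and only if $\dg{h}$ computes a member of every $\Pi^0_2$ class containing $D$.
\end{cor}
\begin{proof}
Suppose $\dg{h}$ replaces $\dg{d}$ and $D\in Q_e$. Proposition \ref{realize}, applied to a constant sequence, gives two computable structures between which exactly the degrees in $\Spec(Q_e)$ compute isomorphisms. So $\dg{h}\in\Spec(Q_e)$. For the converse, use the classes $\{X:\Phi^X:\A\cong\B\}$.
\end{proof}

\begin{theorem}\label{char}
Suppose $\dg{d}''\leq\dg{0}'''$. Then $\dg{d}$ is a degree of categoricity if and only if it is not replaceable. The same holds whenever $\dg{z}\leq\dg{d}$ and $\dg{d}''\leq\dg{z}'''$ for the degree $\dg{z}$ of some $\Pi^0_2$ singleton.
\end{theorem}
\begin{proof}
Let $Z\in\dg{z}$ be the singleton, computable in the first case, and let $D\in\dg{d}$. The set $I=\{e:D\in Q_e\}$ is computable in $Z'''$, and hence is $\Sigma^0_4(Z)$. So there is a $\Pi^0_2$ formula $\psi$ with
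\[e\in I\iff\exists j\,\forall k\,\neg\psi(Z,e,j,k).\]
The classes
\[Q^{e,j}=\{\la0\ra\conc X:X\in Q_e\}\cup\{\la k+1\ra\conc Z:\psi(Z,e,j,k)\}\]
are uniformly $\Pi^0_2$. Each has a $D$-computable member, in the first part if $e\in I$ and in the second if $e\notin I$. By Proposition \ref{realize}, $\bigcap_{e,j}\Spec(Q^{e,j})$ is a categoricity spectrum containing $\dg{d}$.

If $e\in I$, then $\Spec(Q^{e,j})=\Spec(Q_e)$ for some $j$. So every degree in this spectrum replaces $\dg{d}$. If $\dg{d}$ is not replaceable, it is therefore the least element. The other direction was noted in the introduction.
\end{proof}

For example, $\dg{z}$ can be $\dg{0}^{(\alpha)}$ for any computable ordinal $\alpha$ (see \cite{CR}).

\section{Basic construction}

As in \cite{AC}, we obtain a $\Sigma^0_2$ degree from a $\es'$-computable approximation that only moves to the right. A requirement keeps a string in reserve and moves there if doing so takes us out of a given $\Pi^0_2$ class. We make two additions. Such moves are confined to a prescribed tree $W$, and we keep a second copy of the approximation that records when it changed.

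A \emph{letter} is a triple $(t,a,r)\in\Lambda=\omega\times\omega\times\mathbb{Z}$, with \emph{stamp} $t$ and \emph{value} $a$. The third coordinate is needed only in section 6. For a string of letters $\lambda$, let $\bar\lambda$ be its string of values. Let $V_0,V_1,\dots$ list the c.e.\ subsets of $\Lambda^{<\omega}$.

\begin{definition}
Let $W\subseteq\omega^{<\omega}$ be c.e.\ in $\es'$. A \emph{block construction over $W$} is a $\es'$-computable construction of strings of letters $\lambda_0=\la\ra,\lambda_1,\dots$, each divided into nonempty blocks. At stage $s$ we obtain $\lambda_{s+1}$ in one of two ways.
\begin{itemize}
\item We \emph{place} a block. First we may delete a final segment of the blocks, or merge a final segment into its first block. To the remaining string $\lambda$ we append a new block beginning with $(s,3s,0)$. Its \emph{exit} is $\nu=\bar\lambda\conc\la3s+1\ra$.
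\item A block that has not yet acted, with exit $\nu$, \emph{acts} with some $\rho\in W$. We delete all later blocks and rewrite this one so that $\bar\lambda_{s+1}=\nu\conc\rho$. The new letters have stamp $s$ and third coordinate $0$.
\end{itemize}
The construction \emph{converges} if the $\lambda_s$ have a pointwise limit $G\in\Lambda^\omega$. We then write $f=\bar G$. We let $R$ be the set of all initial segments of the $\lambda_s$.
\end{definition}

\begin{lemma}\label{basic}
Suppose a block construction over $W$ converges.
\begin{enumerate}
\item The function $f$ is Turing equivalent to a $\Sigma^0_2$ set, whose index can be found from that of the construction.
\item Let $\pi:\Lambda\to\omega$ be computable, and suppose the stamp of $x$ can be computed from $\pi(x)$. Apply $\pi$ to strings letter by letter. Then $\pi(R)$ is a finitely branching tree, uniformly computable in $\es'$, whose only path is $\pi(G)$.
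\item If $W$ is a $\es'$-computable tree, then the following class is $\Pi^0_2$:
\[P=\{f\}\cup\{\nu\conc Y:\nu\text{ is an exit at some stage and }Y\in[W]\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_s$ be the first position of the block that is placed or acts at stage $s$. Then $\lambda_{s+1}$ agrees with $\lambda_s$ below $p_s$ and has stamp $s$ at $p_s$. If $p_s<|\lambda_s|$, the value at $p_s$ increases. By convergence, $p_s\to\infty$.

(1) A string is left of $f$ exactly when it is left of some $\bar\lambda_s$. The set of these strings is $\Sigma^0_2$ and has the degree of $f$.

(2) A nonempty string that first enters $\pi(R)$ at stage $s$ contains the stamp $s$. So membership is decided by running the construction through the largest stamp in the string. For each $n$, almost all $\lambda_s$ extend $G\res n$. Hence only finitely many nodes of $\pi(R)$ are incomparable with $\pi(G)\res n$, which gives the other claims.

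(3) Let $T$ be the tree of initial segments of the $\bar\lambda_s$ and of the strings $\nu\conc\rho$, for $\nu$ an exit and $\rho\in W$. Regard all of $\nu\conc W$ as entering $T$ when $\nu$ is created, so that actions add nothing. A nonempty string first entering at stage $s$ has the entry $3s$ or $3s+1$. So $T\leq_T\es'$.

Clearly $P\subseteq[T]$. Suppose $X\in[T]$ and $X\res n\neq f\res n$. Strings entering at late stages extend $f\res n$. So $X$ is a path through the union of a finite set and finitely many sets $\nu\conc W$, and hence $X\in P$.
\end{proof}

In both applications the construction converges for every $W$, and we then define a $\es'$-computable tree from $R$, uniformly. By the recursion theorem relative to $\es'$, we may take $W$ to be that tree.

\section{$\Pi^1_1$-completeness}

We now let a path through $W$ copy $G$, with permission to stop and start again. Each restart uses up one step along a given tree $S$. If $S$ is well-founded, some attempt to copy $G$ must succeed. If it is not, we can restart often enough to hide $f$.

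\begin{theorem}\label{complete}
From an index for a computable tree $S$ we can effectively find a $\Sigma^0_2$ set $D$ with $D''\equiv_T\es''$ such that:
\begin{enumerate}
\item if $S$ is well-founded, the degree of $D$ is a strong degree of categoricity;
\item otherwise, the degree of $D$ is not a degree of categoricity.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $\sigma$ \emph{leaves} $Q_e$ if, for some $n$, no extension of $\sigma$ is in $U_{e,n}$. This relation is c.e.\ in $\es'$. A 1-generic belongs to $Q_e$ exactly when none of its initial segments leaves $Q_e$. Recall that 1-genericity is preserved by prefixing a finite string and by applying a computable surjection letter by letter.

We carry out a block construction over $W$, numbering the current blocks in order. When block $2e$ is placed, we extend it beyond its first letter so that $\lambda_{s+1}\in V_e$, if this is possible. Block $2e+1$ is placed as a single letter and is \emph{unsatisfied}.

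\emph{Stage $s$}: An unsatisfied block $2e+1$ with exit $\nu$ requires attention if $s$ steps of the $\es'$-enumerations show that
\begin{enumerate}
\item[(a)] $\nu\conc\rho$ leaves $Q_e$ for some $\rho\in W$, or
\item[(b)] some initial segment of $\bar\lambda_s$ leaves $Q_e$.
\end{enumerate}
Declare the first such block satisfied. In case (a) it acts with $\rho$. Otherwise we merge all later blocks into it and place the next block. If no block requires attention, we just place the next block.

By induction, each block is placed for a last time and receives attention at most once after that. So the construction converges. The even blocks make $G$ 1-generic, and hence $f$ is 1-generic too. The final block $2e+1$ is therefore satisfied exactly when $f\notin Q_e$. Since $\es''$ decides whether it is satisfied, $f''\equiv_T\es''$. Let $D\equiv_T f$ be given by Lemma \ref{basic}.

Identify $\Lambda$ with $\omega$ by a computable bijection. Every string can be written uniquely as
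\[\rho_0\conc\la m_0\ra\conc\cdots\conc\rho_{k-1}\conc\la m_{k-1}\ra\conc\rho_k\]
with all $\rho_i\in R$ and $\rho_i\conc\la m_i\ra\notin R$ for $i<k$. Put this string in $W$ if $\la(m_0)_0,\dots,(m_{k-1})_0\ra\in S$, where $(m)_0$ is the first coordinate of the pair coded by $m$. This defines a $\es'$-computable tree with $G\in[W]$, and we apply the recursion theorem.

Suppose $S$ is well-founded. Then every path through $W$ has $G$ as a tail. So every member of $P$ computes $f$, and $f\in P$. Proposition \ref{realize}, applied to a constant sequence, now gives (1). Part (2) follows from Corollary \ref{replace} and the next two lemmas.

\begin{lemma}\label{pays}
Every 1-generic $Y\in[W]$ computes a member of each $\Pi^0_2$ class containing $f$. Moreover, $f\not\leq_T\es'$.
\end{lemma}
\begin{proof}
Suppose $f\in Q_e$, and let $\nu$ be the exit of the final block $2e+1$. This block is never satisfied, so no $\nu\conc\rho$ with $\rho\in W$ leaves $Q_e$. Thus $\nu\conc Y\in Q_e$. Taking $Y=G$ and noting that $\nu\not\subset f$, we see that $Q_e\neq\{f\}$. But $\{f\}$ would be a $\Pi^0_2$ class if $f\leq_T\es'$.
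\end{proof}

\begin{lemma}
If $S$ has a path, then some 1-generic $Y\in[W]$ does not compute $f$.
\end{lemma}
\begin{proof}
Fix $p\in[S]$. Let $\sigma_0=\la\ra$ and $\sigma_{k+1}=\sigma_k\conc\rho_k\conc\la m_k\ra$, where $\rho_k\in R$ is chosen below, $(m_k)_0=p(k)$, and $\rho_k\conc\la m_k\ra\notin R$. Such an $m_k$ exists because $R$ is finitely branching. Then $Y=\bigcup_k\sigma_k$ is a path through $W$.

For $k=2e$, we use the 1-genericity of $\sigma_k\conc G$. Choose $\rho_k\subset G$ so that $\sigma_k\conc\rho_k$ either has an initial segment in the $e$-th c.e.\ set of strings or has no extension in it.

For $k=2e+1$, choose $\rho_k\in R$ so that $\Phi_e^{\sigma_k\conc\rho_k}(n)\downarrow\neq f(n)$ for some $n$, if possible. If this is impossible, then $\Phi_e^{\sigma_k\conc G}$ is not total, for otherwise searching $R$ would compute $f$ from $\es'$. By 1-genericity there are then $n$ and $\rho_k\subset G$ such that $\Phi_e$ diverges at $n$ on all extensions of $\sigma_k\conc\rho_k$. In both cases $\Phi_e^Y\neq f$.
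\end{proof}
This proves the theorem.
\end{proof}

\begin{cor}
The set of indices of $\Sigma^0_2$ sets whose degrees are degrees of categoricity is $\Pi^1_1$-complete.
\end{cor}
\begin{proof}
Theorem \ref{complete} gives hardness. The degree of $D$ is a degree of categoricity exactly when there is a total $\A_m$ with the following two properties. First, $D$ computes an isomorphism $\A_m\to\A_i$ whenever one exists. Second, every $X$ that computes an isomorphism $\A_m\to\A_i$ whenever $D$ does satisfies $D\leq_T X$. Both properties are $\Pi^1_1$.
\end{proof}

So the condition in Theorem \ref{char} cannot be exchanged for an arithmetical one, such as lowness for isomorphism, even among the low$_2$ $\Sigma^0_2$ degrees. The corollary concerns indices of sets. The index set of the \emph{structures} that have a degree of categoricity was shown to be $\Pi^1_1$-complete in \cite{CFS}.

\section{A $\Sigma^0_2$ degree that is not replaceable}

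\begin{theorem}\label{main}
There is a $\Sigma^0_2$ degree that is not replaceable, is a degree of bi-embeddable categoricity, and is not a degree of categoricity.
\end{theorem}

We begin with two lemmas about structures. The first differs from Proposition \ref{realize} in allowing trees without paths. Bi-embeddable categoricity spectra are described in terms of trees in \cite{Pre}; we give a direct proof of what we need. As in \cite{BFRS}, the language is infinite and computable.

\begin{lemma}\label{biemb}
For uniformly computable trees $T_n$, the set $\bigcap\{\Spec(T_n):[T_n]\neq\es\}$ is a bi-embeddable categoricity spectrum.
\end{lemma}
\begin{proof}
Let $\mathbb{V}$ be the set of finitely supported functions $\omega\to\omega$. The domain of $\M$ consists of $\mathbb{V}$ and, for all $n$ and $i$, a \emph{piece} $\{(n,i,\sigma):\sigma\in T_n\}$ of type $n$. There are predicates for $\mathbb{V}$ and for each type. The functions are as follows, where $\sigma\in T_n$:
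\begin{itemize}
\item $s_n$ adds one to the $n$-th coordinate of $v\in\mathbb{V}$;
\item $g_{n,\sigma}(v)=(n,v(n),\sigma)$;
\item the parent function acts on each piece, fixing its root;
\item $h_{n,\sigma}(x,y)=(n,i,\sigma)$ if $x,y$ are incomparable nodes of the piece $(n,i)$.
\end{itemize}
In all other cases a function returns its first argument. Then $\M$ is generated by $0\in\mathbb{V}$. Each $v\in\mathbb{V}$ gives a self-embedding, by $w\mapsto w+v$ and $(n,i,\sigma)\mapsto(n,i+v(n),\sigma)$.

Suppose $T_n$ has a path. Add to $\M$ a new rooted infinite chain of type $n$. The resulting computable structure embeds into $\M$, since a self-embedding can vacate the piece $(n,0)$. Every such embedding computes a path through $T_n$.

Conversely, let $\N$ be computable and bi-embeddable with $\M$. Fix an embedding $\iota:\N\to\M$ and an element $x_0$ with $\iota(x_0)=v\in\mathbb{V}$. Then $0\mapsto x_0$ extends to a computable embedding $\M\to\N$, and $\iota$ is computable on its range. It is also computable on $\mathbb{V}^\N$, since $\iota(x)=w$ exactly when $x+v=x_0+w$, the sums being evaluated with the $s_n$.

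The remaining elements are sent into the finitely many pieces $(n,i)$ with $i<v(n)$, and we can recognize them by their roots. On the preimage of such a piece, $\iota$ is computable if that preimage is finite or contains two incomparable nodes. Otherwise the preimage is an infinite chain, so $T_n$ has a path. We may then redefine $\iota$ to send this chain along any path through $T_n$, in the same piece. (If some $g_{n,\sigma}$ maps an element of $\mathbb{V}^\N$ into the chain, then the chain is the whole piece and nothing changes.) So every degree in the intersection computes an embedding $\N\to\M$.
\end{proof}

The second lemma is a variant of Ash and Knight's theorem on pairs of structures \cite{AK}. We prove it because our hypothesis differs from theirs.

\begin{lemma}\label{pairs}
Let $\A,\B$ be computable structures with domain $\omega$ in a finite relational language. Let $I_0\supseteq I_1\supseteq\cdots$ be uniformly c.e.\ sets of finite partial isomorphisms from $\A$ to $\B$, each containing the empty map. Suppose that for every $n$, each member of $I_{r+1}$ has an extension in $I_r$ whose domain and range include $[0,n)$. If $\A$ is $\dg{d}$-computably categorical for an arithmetical $\dg{d}$, then $\A\cong\B$.
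\end{lemma}
\begin{proof}
Consider tuples taken either from $\A$ or from $\B$. Let $\sim_r$ be the equivalence relation generated by $\bar a\sim_r p(\bar a)$ for $p\in I_r$. These relations are uniformly c.e., become finer as $r$ grows, preserve atomic types, and pass to subtuples. Write $\bar v[\bar p]$ for the subtuple of $\bar v$ at the positions $\bar p$. Extending the maps in a chain of equivalences one at a time, we obtain:
\begin{equation}\label{transfer}
\text{if }\bar v[\bar p]\sim_{r+1}\bar w,\text{ we can find }\bar v'\sim_r\bar v\text{ with }\bar v'[\bar p]=\bar w.
\end{equation}

An \emph{$r$-presentation} of $\C\in\{\A,\B\}$ is a sequence of tuples $\bar u_n$ such that, for some bijection $g:\omega\to\C$, we have $\bar u_n\sim_r(g(0),\dots,g(n-1))$ for all $n$. We claim that a $Z'$-computable $(r+2)$-presentation of $\C$ uniformly yields a $Z$-computable $r$-presentation of $\C$.

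For a tuple $\bar x$ of distinct numbers, let $u(\bar x)=\bar u_{1+\max\bar x}[\bar x]$. Let $u_s(\bar x)$ be a $Z$-computable approximation to it by tuples of $|\bar x|$ distinct elements. We maintain a tuple $\bar v$ of distinct elements and a list of entries $(p_j,x_j,\bar w_j)$ for $1\leq j\leq l$. The $p_j$ are distinct positions in $\bar v$, and the $x_j$ are distinct numbers. Write $\bar p_j=(p_1,\dots,p_j)$ and $\bar x_j=(x_1,\dots,x_j)$, and let $\bar w_0$ be empty. We keep $\bar v[\bar p_j]\sim_{r+2}\bar w_j$ for all $j\leq l$.

At stage $s$, append a new element to $\bar v$. Delete the first entry with $\bar w_j\neq u_s(\bar x_j)$, if any, and all later entries. Let $l$ entries remain. If $l$ is odd, let $p$ be the least position outside $\bar p_l$, and let $\bar y$ be the value that $\bar v[\bar p_lp]$ had when we first tried to extend the present $l$-th entry. Search for the least $\la x,t\ra<s$ with $x\notin\bar x_l$ such that, for $\bar w=u_s(\bar x_lx)$, the following are verified in $t$ steps:
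\begin{itemize}
\item $\bar w\res l\sim_{r+2}\bar w_l$;
\item if $l$ is even, $x$ is the least number outside $\bar x_l$;
\item if $l$ is odd, $\bar w\sim_{r+1}\bar y$.
\end{itemize}
If there is none, end the stage. Otherwise, for odd $l$, use (\ref{transfer}) to change $\bar v$ so that $\bar v[\bar p_lp]=\bar w$. For even $l$, use (\ref{transfer}) to arrange $\bar v[\bar p_l]=\bar w\res l$, append the last element of $\bar w$ if it is absent, and let $p$ be its position. In both cases add the entry $(p,x,\bar w)$.

This maintains the stated equivalences. For odd $l$ it also keeps $\bar v[\bar p_lp]\sim_{r+1}\bar y$ as long as the $l$-th entry survives, which justifies the use of (\ref{transfer}).

Suppose the first $l$ entries are permanent, so that $\bar w_l\sim_{r+2}g(\bar x_l)$. Some pair $\la x,t\ra$ meets the conditions for the true values of $u$. For odd $l$, this follows from (\ref{transfer}) with $r+1$ in place of $r$. Once the approximations have settled for all pairs up to this one, any new $(l+1)$-st entry is correct. So there is a permanent $(l+1)$-st entry.

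The permanent entries define a bijection $p_j\mapsto g(x_j)$ from $\omega$ to $\C$. The $\sim_r$-class of $\bar v\res n$ never changes once it is defined. So the first values of the tuples $\bar v\res n$ form an $r$-presentation, witnessed by this bijection. This proves the claim.

Now let $X\leq_T\es^{(k)}$. Uniformly in $n$, the oracle $\es^{(k)}$ computes a $2k$-presentation of $\A$ if $n\in X$, and of $\B$ otherwise. Applying the claim $k$ times gives computable $0$-presentations, and hence computable copies. If $\A\not\cong\B$, every arithmetical set is thus many-one reducible to $\{i:\A_i\cong\A\}$. This is impossible, because that set is arithmetical in $\dg{d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The entries of $f$ will carry colors, and a set $J$ of colors will occur infinitely often. For $k\in J$ there will be a sequence $Y_k$ that resembles $f$ but lacks the color $k$. No single $Y_k$ computes $f$, but any two together do. For each structure we reserve a color $k$. If losing $k$ would leave $f$ unable to compute an isomorphism with some copy, we remove $k$ from $J$. Otherwise $Y_k$ will compute all the isomorphisms.

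\emph{Colors.} Computably assign to each number $x$ a finite set $\col(x)\subseteq\omega$, so that each finite set is assigned infinitely often and $\col(x)=\es$ unless $x\equiv2\pmod3$. A letter has the colors of its value. Let $\Inf(X)$ be the set of colors that occur infinitely often in $X$. For $\tau\in2^{<\omega}$, let $K(\tau)=\{k<|\tau|:\tau(k)=0\}$. A number, letter or sequence \emph{obeys} $\tau$ if no color in $K(\tau)$ occurs in it. We write $\tau-k$ for $\tau$ with bit $k$ set to $0$.

Fix a computable bijection $\Gamma$ from the triples $(C,t,r)$, with $C$ finite, $t\in\omega$ and $r\in\mathbb{Z}$, onto $\omega$, such that $\col(\Gamma(C,t,r))=C$. Define
\[\pi_k(t,a,r)=\begin{cases}\Gamma(\col(a)\setminus\{k\},\,t,\,r+ka)&\text{if }k\in\col(a),\\ \Gamma(\es,\,t,\,r+ka)&\text{otherwise.}\end{cases}\]
Let $Y_k=\pi_k(G)$. Subtracting third coordinates shows that $f\leq_T Y_k\oplus Y_l$ when $k\neq l$.

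\emph{The tree.} Using the recursion theorem, let $W$ consist of the initial segments of strings of the following two kinds.
\begin{enumerate}
\item[(W1)] Strings $\la3\la k,\eta\ra\ra\conc\zeta$, where $\eta\conc\zeta\in\pi_k(R)$. Here $\la k,\eta\ra$ is a number coding $k$ and $\eta$.
\item[(W2)] Strings $\la3r+1\ra\conc\la3q_1\ra\conc\xi_1\conc\cdots\conc\la3q_j\ra\conc\xi_j$ with $j\leq r$, where each $\xi_i$ is the output of $\varphi_{q_i}$ on the whole string preceding $\xi_i$. Such a string has $r-j$ \emph{moves left}. If $j<r$, we also include its extension by any entry $3q$.
\end{enumerate}
The second kind generates a c.e.\ tree with no path. So by Lemma \ref{basic}, $W$ is $\es'$-computable, and every member of $P$ other than $f$ shares a tail with some $Y_k$.

\emph{Securing a class.} Say that $\sigma$ \emph{$\tau$-leaves} $Q_e$ if, for some $n$, there is no $\xi$ obeying $\tau$ with $\sigma\conc\xi\in U_{e,n}$. This relation is $\Sigma^0_2$. Say that $\tau$ \emph{secures} $e$ if there is a string $\nu$ such that
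\[\text{for all }\rho\in W\text{ obeying }\tau\text{ and all }\tau'\supseteq\tau,\quad \nu\conc\rho\text{ does not }\tau'\text{-leave }Q_e.\]
This relation is $\Sigma^0_3$, and it is preserved when $\tau$ is extended.

Let $e=e(m,i,x)$ be an index for which $U_{e,n}$ consists of the $\sigma$ with the following property: for some $n'\geq n$, the map $\Phi_x^\sigma\res n'$ is defined, has range including $[0,n)$, and is seen to be a partial isomorphism from $\A_m$ to $\A_i$. Thus $Q_e=\{X:\Phi_x^X:\A_m\cong\A_i\}$. We say that $\tau$ \emph{secures $(m,i)$} if it secures $e(m,i,x)$ for some $x$.

\emph{States.} A \emph{state} is a pair $(\tau,w)$, where $\tau\in2^{<\omega}$ and $w$ is a finite increasing list of \emph{witnesses} $w_0,w_1,\dots$ below $|\tau|$. We define $\Next(\tau,w)$ in two steps.
\begin{enumerate}
\item Look for the least $m<|w|$ such that $\tau(w_m)=1$ and, for some $i\leq|\tau|$, some string secures $(m,i)$ but no extension of $\tau-w_m$ does. If there is one, \emph{remove} the color $w_m$: replace $\tau$ by $\tau-w_m$, and discard the witnesses after $w_m$. If there is none, append $|\tau|$ to $w$ and $1$ to $\tau$.
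\item Let $e+1$ be the new length of $w$. Extend $\tau$ to a member of the $e$-th $\Sigma^0_3$ set of binary strings, if possible.
\end{enumerate}
The function $\Next$ is $\es'''$-computable, uniformly in an index for $W$.

\emph{Construction.} The complement of $\es'''$ is $\Pi^0_2(\es')$. So the usual tree of outcomes gives a $\es'$-computable sequence of binary strings $\delta_s$ of length $s$ such that, for each $n$, $\delta_s$ extends $\es'''\res n$ infinitely often and is left of it only finitely often.

Each block has a state and an \emph{owner} $\alpha\in2^{<\omega}$. The current owners are closed under initial segments and appear in lexicographic order, with initial segments first. When a block is placed for $\alpha$, it inherits the current state of the block of the immediate predecessor of $\alpha$. If $\alpha$ is empty, it inherits the state with $\tau$ and $w$ empty.
\begin{itemize}
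\item If $|\alpha|=2e$, the block keeps this state $(\tau,w)$. If possible, we extend it beyond its first letter, by letters obeying $\tau$, so that $\lambda_{s+1}\in V_e$.
\item If $|\alpha|$ is odd, the block is a single letter. Run the program for $\Next$ on the inherited state, with oracle $\alpha$, for $|\alpha|$ steps. Suppose it returns a state $(\tau,w)$ with $w$ nonempty and with $K(\tau)$ containing the inherited set $K$. Then the block takes this state and \emph{works on} $e=|w|-1$. Otherwise it keeps the inherited state.
\end{itemize}
Consider a block working on $e$, with exit $\nu$ and state $(\tau,w)$, that has not acted. It is \emph{ready} once the $\es'$-enumerations reveal $\rho\in W$ obeying $\tau$ and $\tau'\supseteq\tau$ such that $\nu\conc\rho$ $\tau'$-leaves $Q_e$.

\emph{Stage $s$}: Delete the blocks whose owners are to the right of $\delta_s$. If a remaining block is ready, the first one acts with its $\rho$ and takes the state $(\tau',w)$. Otherwise, place a block for the shortest initial segment of $\delta_s$ that has none.

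\begin{lemma}\label{true}
The construction converges. There is a 3-generic set $J$ with the following properties.
\begin{enumerate}
\item For each $\tau\subset J$, almost all letters of $G$ obey $\tau$.
\item Suppose no initial segment of $G$ is in $V_e$. Then there is $\tau\subset J$ such that, for all sufficiently long $\lambda\subset G$, no extension of $\lambda$ by letters obeying $\tau$ is in $V_e$.
\item If $f\in Q_e$, then some $\tau\subset J$ secures $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction that each $\alpha\subset\es'''$ gets a permanent block, which we call a \emph{true block}. Only finitely many blocks are ever placed for strings left of $\alpha$, and each block acts at most once. So eventually no block preceding $\alpha$ is placed or acts, and $\delta_s$ is never left of $\alpha$. At the next stage with $\alpha\subseteq\delta_s$, the string $\alpha$ gets a block if it has none, and this block is never deleted. Hence the construction converges.

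A permanent block after the true block of $\alpha$ has an owner extending $\alpha$. The sets $K$ only grow when states are inherited or changed. Therefore:
\begin{equation}\label{obey}
\text{all letters of }G\text{ after a true block with final state }(\tau,w)\text{ obey }\tau.
\end{equation}

Along the true blocks, the state changes only by correct applications of $\Next$ and by extensions of $\tau$. There are infinitely many applications, since the computation on a fixed state converges once $\alpha$ is long enough. By induction on $m$, the witness $w_m$ is discarded only finitely often, and its final value is removed at most once. So $|w|$ tends to infinity, increasing in steps of one, and for each $e$ there is a last true block working on $e$.

Let $\tau$ be the string in the final state of that block. Any color removed later is a witness chosen later, and so is at least $|\tau|$. These strings $\tau$ are therefore initial segments of a single set $J$, which is the limit of the strings in the true states. Step 2 of $\Next$ makes $J$ 3-generic. The sets $K$ of the true blocks increase to $\omega\setminus J$, so (\ref{obey}) gives (1).

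For (2), let $(\tau_0,w)$ be the state of the true block whose owner has length $2e$. It found no extension in $V_e$ by letters obeying $\tau_0$. By (\ref{obey}), we may take $\tau=J\res|\tau_0|$.

For (3), consider the last true block working on $e$. If it acts with $\rho$ and $\tau'$, then $f$ extends $\nu\conc\rho$ by entries obeying $\tau'$, so $f\notin Q_e$. Hence if $f\in Q_e$, this block is never ready. Its exit then witnesses that its string $\tau\subset J$ secures $e$.
\end{proof}

Let $\dg{d}$ be the degree of $f$. It is a $\Sigma^0_2$ degree by Lemma \ref{basic}.

\begin{lemma}
The degree $\dg{d}$ is not replaceable, and it is a degree of bi-embeddable categoricity.
\end{lemma}
\begin{proof}
Lemma \ref{true}(1) gives $\Inf(f)\subseteq J$. Applying Lemma \ref{true}(2) to the strings with color $k$ beyond a given position gives $J\subseteq\Inf(f)$. Hence $\Inf(Y_k)\subseteq J\setminus\{k\}$ for all $k$, and $\Inf(Y_k)=\es$ for $k\notin J$.

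The classes $P_k=\{X\in P:k\in\Inf(X)\}$ are uniformly $\Pi^0_2$. They contain $f$ for $k\in J$ and are empty for $k\notin J$. Suppose $\dg{h}\not\geq\dg{d}$ computes a member of each nonempty $P_k$. From any one of these it computes some $Y_k$ with $k\in J$. From $P_k$ it then computes some $Y_l$ with $l\neq k$. So it computes $f$, a contradiction. Thus $\bigcap_{k\in J}\Spec(P_k)$ is the cone above $\dg{d}$. Now apply Corollary \ref{replace} and Lemma \ref{biemb}.
\end{proof}

\begin{lemma}\label{shares}
No $Y_k$ computes $f$. If $k\in J$ and some $\tau\subset J\setminus\{k\}$ secures $e$, then $Y_k$ computes a member of $Q_e$.
\end{lemma}
\begin{proof}
Suppose $\Phi^{Y_k}=f$. Then $G$ has no initial segment in the c.e.\ set
\[V=\{\lambda:\exists n<|\lambda|\ \ \Phi^{\pi_k(\lambda)}(n)\downarrow\neq\bar\lambda(n)\}.\]
Take $\tau$ and $\lambda$ as in Lemma \ref{true}(2), with $\lambda$ so long that the rest of $G$ obeys $\tau$. Let $n=|\lambda|$, and take a longer $\lambda'\subset G$ with $\Phi^{\pi_k(\lambda')}(n)\downarrow$. Replace the letter $\lambda'(n)=(t,a,r)$ by $(t,a',r+k(a-a'))$, where $a'\neq a$ has the same colors as $a$. This does not change $\pi_k(\lambda')$. The result is in $V$ and extends $\lambda$ by letters obeying $\tau$, a contradiction.

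For the second claim, let $\nu$ witness that $\tau$ secures $e$. By Lemma \ref{true}(1), we can write $Y_k=\eta\conc Z$ with $Z$ obeying $\tau$. Let $\mu=\la3\la k,\eta\ra\ra$. We show that $\nu\conc\mu\conc Z\in Q_e$. If not, then for some $n$ no initial segment of $G$ lies in
\[V=\{\lambda:\exists\zeta\ (\pi_k(\lambda)=\eta\conc\zeta\ \wedge\ \nu\conc\mu\conc\zeta\in U_{e,n})\}.\]
Take $\tau_1\subset J$ and $\lambda$ as in Lemma \ref{true}(2), with $\lambda$ long enough that $\pi_k(\lambda)=\eta\conc\zeta$ for some $\zeta$. Take $\tau'\subset J\setminus\{k\}$ of length greater than $|\tau|$, $|\tau_1|$ and $k$.

The string $\mu\conc\zeta$ is in $W$ and obeys $\tau$. So some $\xi$ obeying $\tau'$ has $\nu\conc\mu\conc\zeta\conc\xi\in U_{e,n}$. An entry of $\xi$ with color set $C$ has $k\notin C$, so it is the image under $\pi_k$ of a letter with color set $C\cup\{k\}$. This letter obeys $\tau_1$, because $k\in J$. Appending these letters to $\lambda$ gives a member of $V$, a contradiction.
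\end{proof}

\begin{lemma}\label{real}
If $\A_m$ is $\dg{d}$-computably categorical and some $\tau$ secures $(m,i)$, then $\A_i\cong\A_m$.
\end{lemma}
\begin{proof}
Let $\nu$ witness that $\tau$ secures $e=e(m,i,x)$. Suppose $\rho$ is a string of kind (W2) that obeys $\tau$ and has a move left. Given $n$, let $\varphi_q(\sigma)$ search for $\xi$ obeying $\tau$ with $\nu\conc\sigma\conc\xi\in U_{e,n}$. The string $\rho\conc\la3q\ra$ is in $W$ and obeys $\tau$, so the search halts on it. Thus $\rho$ has an extension $\rho'$ obeying $\tau$, with one move fewer, such that $\nu\conc\rho'\in U_{e,n}$. In particular all $U_{e,n}$ are nonempty, so $\A_i$ is total.

Let $I_r$ consist of the finite partial isomorphisms contained in some $\Phi_x^{\nu\conc\rho}$, where $\rho$ obeys $\tau$ and has at least $r$ moves left. The string $\la3r+1\ra$ puts the empty map in $I_r$. By the previous paragraph, with $n$ large, these sets satisfy the hypotheses of Lemma \ref{pairs}.
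\end{proof}

\begin{lemma}
The degree $\dg{d}$ is not a degree of categoricity.
\end{lemma}
\begin{proof}
By Lemma \ref{shares}, $\dg{d}\neq\dg{0}$, so we may ignore finite structures. Suppose $\A_m$ is $\dg{d}$-computably categorical. Let $k$ be the final value of $w_m$ along the true blocks.

Suppose $k$ is removed, from a state $(\tau,w)$ and on account of $i$. This happens at the last true block working on $m$, so $\tau-k\subset J$. No extension of $\tau-k$ secures $(m,i)$, and hence no initial segment of $J$ does. By Lemma \ref{true}(3), $f$ computes no isomorphism $\A_m\to\A_i$. But some string secures $(m,i)$, so $\A_i\cong\A_m$ by Lemma \ref{real}. This is a contradiction. Hence $k$ is never removed, and $k\in J$.

Now let $\A_i\cong\A_m$. Since $f$ computes an isomorphism, some string secures $(m,i)$. At every sufficiently late application of $\Next$ along the true blocks, $m$ fails the condition for removal, so some extension of $\tau-k$ secures $(m,i)$. These strings $\tau$ converge to $J$. So every initial segment of $J\setminus\{k\}$ has an extension securing $(m,i)$.

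The set $J\setminus\{k\}$ is 3-generic, being a finite variant of $J$. Therefore one of its initial segments secures $(m,i)$. By Lemma \ref{shares}, $Y_k$ computes an isomorphism $\A_m\to\A_i$. Thus $\CatSpec(\A_m)$ contains the degree of $Y_k$, which is not above $\dg{d}$.
\end{proof}
This proves Theorem \ref{main}.
\end{proof}

\begin{cor}
Theorem \ref{char} fails if the hypothesis $\dg{d}''\leq\dg{0}'''$ is weakened to $\dg{d}''\leq\dg{0}^{(4)}$.
\end{cor}
\begin{proof}
The degree in Theorem \ref{main} is below $\dg{0}''$.
\end{proof}

\section{Conclusion}

We have characterized the degrees of categoricity with $\dg{d}''\leq\dg{0}'''$. We have not characterized all the $\Sigma^0_2$ degrees of categoricity, and Theorem \ref{main} shows that neither this characterization nor the one known above $\dg{0}''$ extends to them.

One candidate remains. If $\dg{d}\leq\dg{0}''$ is a degree of categoricity, must the cone above $\dg{d}$ equal $\bigcap_n\Spec(T_n)$ for uniformly computable trees that all have paths? Proposition \ref{realize} shows that this condition is sufficient. The proof of Theorem \ref{char} shows that it is necessary when $\dg{d}''\leq\dg{0}'''$.

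\end{document}
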